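\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\title{Small dilatation pseudo-Anosovs and flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the universal finiteness theorem of Farb, Leininger and Margalit: the pseudo-Anosov homeomorphisms $\phi:S\to S$ with $\lambda(\phi)^{|\chi(S)|}\leq P$, taken over all surfaces $S$ and punctured at their singularities, have only finitely many mapping tori. A pigeonhole argument on the widths of saddle connections shows that each of these mapping tori can be built from at most $\frac92P^9\log P$ ideal tetrahedra. The proof uses no Markov partitions, train tracks or Perron--Frobenius theory.
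\end{abstract}

%---------------------
\section{Introduction}
%---------------------

Let $S$ be a connected orientable surface of finite type, closed or punctured. For $P\geq1$, write $\Psi_P$ for the set of pseudo-Anosov homeomorphisms $\phi:S\to S$, over all such $S$ with $\chi(S)<0$, whose dilatation satisfies
\[ \lambda(\phi)^{|\chi(S)|}\leq P. \]
Deleting the singularities of the invariant foliations of $\phi$ leaves a $\phi$--invariant surface $S^\circ\subset S$. Let $\T(\Psi_P^\circ)$ be the set of homeomorphism types of mapping tori of the restrictions $\phi|_{S^\circ}$, for $\phi\in\Psi_P$. Our purpose is to give a simple proof of the main theorem of \cite{FLM}.

\begin{theorem}[Farb--Leininger--Margalit]\label{T:main}
For every $P\geq 1$, there are only finitely many elements in $\T(\Psi_P^\circ)$.
\end{theorem}

In particular, the mapping tori of all the elements of $\Psi_P$ are Dehn fillings of finitely many fibered $3$--manifolds, along boundary slopes of fibers. We prove the theorem in the following effective form.

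\begin{theorem}\label{T:count}
Let $\phi:S\to S$ be pseudo-Anosov with dilatation $\lambda$, and set $n=3|\chi(S^\circ)|$. The mapping torus of $\phi|_{S^\circ}$ has an ideal triangulation with at most $\frac12\lambda^n\log(\lambda^n)$ tetrahedra. If $\phi\in\Psi_P$, this number is at most $\frac92P^9\log P$.
\end{theorem}

\subsection{Earlier proofs}

Farb, Leininger and Margalit apply an inequality of Ham and Song \cite{HS} to the transition matrix of a Markov partition. They then collapse product regions in the mapping torus, bound the complexity of the resulting cell complex, and use Waldhausen's Theorem to recover the manifold from it.

Agol \cite{Ag}, building on ideas of Hamenst\"adt, found a second approach. He proved that maximal splitting sequences of train tracks are eventually periodic, used one period to construct the \emph{veering triangulation} of the mapping torus, and applied the Ham--Song inequality to count its tetrahedra. That inequality requires an irreducible matrix, and the matrix in question can be reducible. Agol and Tsang \cite{AT} repaired the count by classifying the ways in which irreducibility fails. In terms of $\Lambda=\lambda^{|\chi(S^\circ)|}$, their bound has order $\Lambda^6\log\Lambda$. Tsang \cite{Ts} improved it to $\frac12\Lambda^2$ by following weights along a special Eulerian circuit in the dual graph. The existence of this circuit rests on a detailed study of the local combinatorics of veering triangulations.

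The bound in Theorem~\ref{T:count} is $\frac32\Lambda^3\log\Lambda$. It is better than that of \cite{AT} and weaker than that of \cite{Ts}. What is gained is simplicity: the only input from the theory of pseudo-Anosov homeomorphisms is the invariant flat structure.

\subsection{Sources of the argument}

The plan of flipping widest edges and counting the tetrahedra of a layered triangulation is Agol's. The use of singularity-free rectangles in place of train tracks is due to Gu\'eritaud \cite{Gu}; see also Delecroix--Ulcigrai \cite{DU}. Our Section~\ref{S:triangulations} follows the pattern of \cite[\S2]{Gu}, with rectangles of a fixed width where Gu\'eritaud has squares. Lemma~\ref{L:pigeonhole} is a flat version of an observation of Bell \cite[Lemma 2.11]{Be}, made for algorithmic purposes: in Agol's periodic sequence, every branch is split within a number of periods that is linear in $|\chi(S)|$. The loss of width under a flip is used by Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite[\S2]{BDGGS} to show that widths tend to zero along a flip sequence.

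As far as we know, two points are new. The first is that a lower bound on widths counts the flips directly, so that no transition matrix appears and the question of irreducibility never arises. The second is a definition of the triangulations that makes both their periodicity and this lower bound immediate.

\subsection{Outline of the proof}

A sequence of flips joining an ideal triangulation of $S^\circ$ to its image under $\phi^{-1}$ gives a triangulation of the mapping torus, with one tetrahedron for each flip [Section~\ref{S:finiteness}]. We find a short sequence using the flat structure on $S^\circ$ [Section~\ref{S:rectangles}].

\medskip
\emph{Step 1:} Let $T_t$ be the set of saddle connections of width less than $t$ that lie in a rectangle of width $t$. This is an ideal triangulation, so it has $n$ edges [Proposition~\ref{P:triangulation}]. By its definition, $\phi(T_t)=T_{\lambda t}$.

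\smallskip
\emph{Step 2:} Every edge $\sigma$ of $T_t$ has width at least $\lambda^{-n}t$. Otherwise $\sigma,\phi(\sigma),\dots,\phi^n(\sigma)$ would be $n+1$ different edges of $T_t$ [Lemma~\ref{L:pigeonhole}].

\smallskip
\emph{Step 3:} As $t$ decreases from $\lambda$ to $1$, the triangulation changes by flips. By Step 2, each flip multiplies the product of the widths of the edges by at most $1-2\lambda^{-n}$. Together the flips multiply it by exactly $\lambda^{-n}$, and this bounds their number [Proposition~\ref{P:flips}].

%---------------------
\section{Finiteness for layered triangulations}\label{S:finiteness}
%---------------------

An \emph{ideal triangulation} of a $3$--manifold expresses it as a union of tetrahedra, with vertices deleted, whose faces are glued in pairs. The homeomorphism type of the manifold is determined by which faces are paired and how their vertices are matched. Thus, for each $N$, only finitely many $3$--manifolds have an ideal triangulation with at most $N$ tetrahedra, and so Theorem~\ref{T:count} implies Theorem~\ref{T:main}. In this section we reduce the count of tetrahedra to a problem about surfaces.

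Let $\Sigma$ be a connected surface of finite type with at least one puncture and with $\chi(\Sigma)<0$. An \emph{ideal triangulation} of $\Sigma$ is a finite set of disjoint arcs between punctures, its \emph{edges}, that cut $\Sigma$ into triangles. By an Euler characteristic count, there are exactly $3|\chi(\Sigma)|$ edges. An edge that borders two distinct triangles forms, with their interiors, an open quadrilateral. A \emph{flip} replaces the edge by the other diagonal of this quadrilateral.

The following layering construction is standard; see \cite{La} and \cite[\S4]{Ag}. We include a proof for completeness.

\begin{proposition}\label{P:layering}
Let $\psi:\Sigma\to\Sigma$ be a homeomorphism and let $T$ be an ideal triangulation of $\Sigma$. Suppose that $\psi^{-1}(T)$ is obtained from $T$ by $N$ flips, and that $T$ and $\psi^{-r}(T)$ have no common edge for some $r\geq1$. Then the mapping torus of $\psi$ has an ideal triangulation with $N$ tetrahedra.
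\end{proposition}

\begin{proof}
Extend the given flips to a sequence of triangulations $(T^j)_{j\in\Z}$ with $T^0=T$ and $T^{j+N}=\psi^{-1}(T^j)$. Let $Q_j$ be the open quadrilateral of the flip from $T^{j-1}$ to $T^j$. Every edge of $T$, and hence every triangle of $T$, disappears in one of the first $rN$ flips, so $Q_1,\dots,Q_{rN}$ cover $\Sigma$. Choose continuous functions $\rho_1,\dots,\rho_{rN}\geq0$ with sum $1$ such that $\rho_i$ is positive exactly on $Q_i$. Then $\rho_i\circ\psi^k$ is positive exactly on $Q_{i+kN}$. Define
\[ f_j=\sum_{i=1}^{rN}\sum_{k\in\Z}\bigl([\,i+kN\leq j\,]-[\,k<0\,]\bigr)\,\rho_i\circ\psi^k, \]
where a bracket equals $1$ if its condition holds and $0$ otherwise. The sum is finite, so $f_j$ is bounded and continuous. The formula shows that $f_j-f_{j-1}$ is positive on $Q_j$ and zero elsewhere, and that $f_{j+N}=f_j\circ\psi+1$. In particular $f_j\to\pm\infty$ uniformly as $j\to\pm\infty$.

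Triangulate the graph of $f_j$ in $\Sigma\times\R$ by lifting $T^j$. The triangulated graphs of $f_{j-1}$ and $f_j$ agree away from $Q_j$. Over $Q_j$ they enclose an ideal tetrahedron, whose two lower faces meet along one diagonal and whose two upper faces meet along the other. These tetrahedra form a locally finite ideal triangulation of $\Sigma\times\R$. The map $(z,s)\mapsto(\psi^{-1}(z),s+1)$ takes the $j$th triangulated graph to the $(j+N)$th, and the quotient by this map is the mapping torus.
\end{proof}

%---------------------
\section{Pseudo-Anosov homeomorphisms and rectangles}\label{S:rectangles}
%---------------------

For the rest of the paper, fix a pseudo-Anosov homeomorphism $\phi:S\to S$ with dilatation $\lambda$. Set $\Sigma=S^\circ$ and $n=3|\chi(\Sigma)|$, and write $\phi$ also for the restriction to $\Sigma$.

\subsection{The flat structure}

The invariant foliations give $\Sigma$ a Euclidean atlas with transition maps $z\mapsto\pm z+c$, in which $\phi$ is affine, multiplies horizontal lengths by $\lambda$, and divides vertical lengths by $\lambda$; see \cite{FLP}. The metric completion $\overline\Sigma$ is the closed surface obtained by filling in the punctures. A puncture with $k$ prongs becomes a cone point of angle $k\pi$.

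\begin{lemma}\label{L:euler}
The surface $\Sigma$ has at least one puncture, and $n\leq9|\chi(S)|$.
\end{lemma}

\begin{proof}
By the Euler--Poincar\'e formula, the total number of prongs at the punctures of $\Sigma$ is $-2\chi(\Sigma)$, which is positive. Suppose that $m$ points were deleted from $S$. Each has at least three prongs, so $3m\leq2|\chi(\Sigma)|=2|\chi(S)|+2m$. Hence $|\chi(\Sigma)|=|\chi(S)|+m\leq3|\chi(S)|$.
\end{proof}

A \emph{saddle connection} is an open straight segment $\sigma$ in $\Sigma$ with both ends at punctures. It has a well-defined slope, and so is embedded. Its \emph{width} $w(\sigma)$ is the length of its horizontal component, so that $w(\phi(\sigma))=\lambda w(\sigma)$. As on any compact Euclidean cone surface, there are only finitely many saddle connections of length less than a given bound. It follows that none is horizontal or vertical, since its images under powers of $\phi$ would be arbitrarily short.

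\subsection{Rectangles}

A \emph{rectangle} is a product $R=I\times J\subset\R^2$ of bounded open intervals, together with a local isometry $R\to\Sigma$ that preserves the horizontal and vertical directions. This map need not be injective. The \emph{width} of $R$ is the length of $I$. The map extends continuously to $\overline R\to\overline\Sigma$, and a point of $\partial R$ that is sent to a puncture is called a \emph{puncture of $R$}. A saddle connection \emph{lies in $R$} if it is the image of an open segment in $R$, and we then give that segment the same name. We write $x(p)$ and $y(p)$ for the coordinates of a point $p\in\R^2$.

\begin{lemma}\label{L:rectangles}
Rectangles have the following properties.
\begin{enumerate}
\item\label{one} Each closed side of a rectangle contains at most one puncture.
\item\label{area} There is a constant $A=A(\phi)$ such that every rectangle has area at most $A$.
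\item\label{push} Any side of a rectangle can be pushed outward, possibly by distance zero, to give a rectangle with a puncture in the interior of that side.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{one} holds because no saddle connection is horizontal or vertical.

Every point of $\Sigma$ is joined to a puncture by a straight segment of length at most $D=\operatorname{diam}\overline\Sigma$. Applying this to the center of a rectangle, we see that its shorter side has length at most $2D$. A suitable power of $\phi$ takes any rectangle to one of the same area whose side lengths have ratio at most $\lambda$. So part \ref{area} holds with $A=4\lambda D^2$.

A side with no puncture in its interior can be pushed out a little. By part \ref{area} there is a farthest position to which it can be pushed, and this gives part \ref{push}.
\end{proof}

%---------------------
\section{Triangulations of $\Sigma$}\label{S:triangulations}
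%---------------------

For $t>0$, define
\[ T_t=\{\text{saddle connections }\sigma \mid w(\sigma)<t \text{ and $\sigma$ lies in a rectangle of width $t$}\}. \]
Applying $\phi$ to a rectangle, and trimming a rectangle, give respectively
\begin{gather}
\phi(T_t)=T_{\lambda t}, \label{eq:equivariance}\\
\sigma\in T_t \ \text{ and } \ w(\sigma)<s\leq t \quad\Longrightarrow\quad \sigma\in T_s. \label{eq:trim}
\end{gather}
Each element of $T_t$ has length at most $t+A/t$. Hence only finitely many saddle connections occur in the sets $T_t$ as $t$ ranges over a compact interval.

The goal of this section is the following.

\begin{proposition}\label{P:triangulation}
For every $t>0$, the set $T_t$ is an ideal triangulation of $\Sigma$. In particular, it has exactly $n$ elements.
\end{proposition}

We first check that the elements of $T_t$ are disjoint and that they bound triangles.

\begin{lemma}\label{L:disjoint}
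Distinct elements of $T_t$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that distinct $\sigma,\sigma'\in T_t$ meet. They then cross transversely. Let them lie in rectangles $R=I\times J$ and $R'=I'\times J'$ of width $t$, trimmed so that $J$ and $J'$ are the projections of $\sigma$ and $\sigma'$ to the $y$--axis. Position the rectangles in the plane so that the two segments cross at a point near which the two maps to $\Sigma$ agree. The maps then agree on the convex set $\overline R\cap\overline{R'}$. We claim:
\begin{equation}\label{eq:outside}
\text{if $p$ is an endpoint of $\sigma'$ and $y(p)\in\overline J$, then $x(p)\notin I$.}
\end{equation}
If not, $p$ is a puncture of $R$ on its top or bottom side. By Lemma~\ref{L:rectangles}(\ref{one}) it is an endpoint of $\sigma$, which is impossible for two crossing segments. The same statement holds with the roles of $\sigma$ and $\sigma'$ exchanged.

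If $J'\subset J$, then both endpoints of $\sigma'$ have $x$--coordinate outside $I$. As $\sigma'$ meets $R$, this gives $w(\sigma')\geq t$, a contradiction. Likewise $J\not\subset J'$. By symmetry we may therefore assume that $J\cap J'=(y(v),y(u))$, where $u$ is the top endpoint of $\sigma$ and $v$ is the bottom endpoint of $\sigma'$. After a reflection, $u$ lies to the right of $\sigma'$. Since the segments cross, $v$ lies to the right of $\sigma$. Applying \eqref{eq:outside} to $u$ and to $v$, we get
\[ x(u)\geq\sup I'\geq x(v)\geq\sup I\geq x(u). \]
So $u$ and $v$ are two punctures on the right side of $R$, contrary to Lemma~\ref{L:rectangles}(\ref{one}).
\end{proof}

\begin{lemma}\label{L:triangle}
On each side of each $\sigma\in T_t$ there is a Euclidean triangle, with interior immersed in $\Sigma$, that has $\sigma$ as an edge and has all three edges in $T_t$.
\end{lemma}

\begin{proof}
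After reflections, we may assume that $\sigma$ runs from $(0,0)$ to $(a,b)$, with $a,b>0$, in a rectangle $I\times(0,b)$ of width $t$, and that the given side is the lower right one. Push the right side of this rectangle outward until it has a puncture $p$ in its interior. There are two cases; see Figure~\ref{F:triangle}.

If $x(p)<t$, let $R$ be the subrectangle $(x(p)-t,x(p))\times(0,b)$, and set $q=p$. If $x(p)\geq t$, take the subrectangle $(0,t)\times(0,b)$, push its bottom side down until it has a puncture $q$ in its interior, and call the result $R$.

In both cases $R$ has width $t$, the point $q$ is on the given side of $\sigma$, and $(0,0)$, $(a,b)$ and $q$ are punctures of $R$ whose $x$--coordinates differ by less than $t$. No two of them are on the same closed side of $R$, so the three open segments joining them lie in $R$. These segments therefore belong to $T_t$.
\end{proof}

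\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,0)--(1.5,1.6)--(3,0.7)--cycle;
\draw (-1,0) rectangle (3,1.6);
\draw[thick] (0,0)--(1.5,1.6)--(3,0.7)--cycle;
\fill (0,0) circle (2pt) (1.5,1.6) circle (2pt) (3,0.7) circle (2pt);
\node at (0.5,0.95) {$\sigma$};
\node[right] at (3,0.7) {$q$};
\draw[<->] (-1,1.9)--(3,1.9) node[midway,above] {$t$};
\begin{scope}[xshift=5.2cm]
\fill[gray!20] (0,0)--(1.5,1.6)--(2.6,-0.9)--cycle;
\draw (0,-0.9) rectangle (4,1.6);
\draw[dotted] (0,0)--(4,0);
\draw[thick] (0,0)--(1.5,1.6)--(2.6,-0.9)--cycle;
\fill (0,0) circle (2pt) (1.5,1.6) circle (2pt) (2.6,-0.9) circle (2pt);
\node at (0.5,0.95) {$\sigma$};
\node[below] at (2.6,-0.9) {$q$};
\draw[<->] (0,1.9)--(4,1.9) node[midway,above] {$t$};
\end{scope}
\end{tikzpicture}
\caption{The rectangle $R$ in the two cases of Lemma~\ref{L:triangle}.}\label{F:triangle}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{P:triangulation}]
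A rectangle of width $t$ exists: apply a large power of $\phi$ to any rectangle, and trim. Push its top and bottom sides outward until each has a puncture in its interior. The segment joining these punctures belongs to $T_t$. Thus $T_t$ is a nonempty finite set of disjoint arcs. Let $E$ be their union.

Let $U$ be a component of $\Sigma-E$. It is adjacent to some side of some $\sigma\in T_t$. Let $\Delta$ be the open triangle that Lemma~\ref{L:triangle} provides on that side. A saddle connection through a point of $\Delta$ must cross an edge of $\Delta$, so by Lemma~\ref{L:disjoint} the image of $\Delta$ misses $E$ and lies in $U$. Since $\partial\Delta$ maps to $E$ and the punctures, the local isometry $\Delta\to U$ is proper, and hence is a covering. Its deck transformations are isometries of $\Delta$, so they fix the centroid and are trivial. Therefore $U$ is a triangle.
\end{proof}

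%---------------------
\section{Counting flips: finitely many $3$--manifolds}\label{S:flips}
%---------------------

Set $\epsilon=\lambda^{-n}$. The count rests on the following lemma.

\begin{lemma}\label{L:pigeonhole}
Every edge of $T_t$ has width at least $\epsilon t$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in T_t$ and $w(\sigma)<\lambda^{-n}t$. For $k=0,\dots,n$ we have $\sigma\in T_{\lambda^{-k}t}$ by \eqref{eq:trim}, and so $\phi^k(\sigma)\in T_t$ by \eqref{eq:equivariance}. These $n+1$ saddle connections have different widths, but $T_t$ has only $n$ edges.
\end{proof}

\begin{proposition}\label{P:flips}
The triangulation $T_1$ is obtained from $T_\lambda$ by at most $\frac12\lambda^n\log(\lambda^n)$ flips.
\end{proposition}

\begin{proof}
Given $t$, let $c<t$ be the largest width of an edge of $T_t$. For $c<s\leq t$, the triangulation $T_s$ contains $T_t$ by \eqref{eq:trim}, and so equals it. The triangulation $T_c$ contains the edges of $T_t$ of width less than $c$, again by \eqref{eq:trim}, and none of those of width $c$.

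In each triangle of $T_t$, the width of one side is the sum of the widths of the other two, and these are positive. So a triangle has at most one side of width $c$, and the edges of width $c$ are diagonals of disjoint open quadrilaterals whose sides belong to $T_c$. Being a triangulation, $T_c$ must contain the other diagonal of each. Thus $T_c$ is obtained from $T_t$ by flipping the edges of width $c$, one at a time.

Lay out one of these quadrilaterals in the plane, with the ends of the old diagonal on the lines $x=0$ and $x=c$. Each of the other two vertices is joined to both of these ends by edges of $T_c$, whose widths lie in $[\epsilon c,c)$ by Lemma~\ref{L:pigeonhole}. These two vertices therefore have $x$--coordinates in $[\epsilon c,(1-\epsilon)c]$, and the new diagonal has width at most $(1-2\epsilon)c$. Hence the flip multiplies the product of the widths of all the edges by at most $1-2\epsilon\leq e^{-2\epsilon}$.

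Now start with $t=\lambda$, and replace $t$ by $c$ for as long as $c\geq1$. Only finitely many saddle connections occur in the $T_t$ with $1\leq t\leq\lambda$, so the process stops, and when it does we have $T_t=T_1$. Let $N$ be the number of flips performed. Since $T_1=\phi^{-1}(T_\lambda)$, the product of the $n$ widths has been multiplied by exactly $\lambda^{-n}$. So $\lambda^{-n}\leq e^{-2\epsilon N}$, which says that $N\leq\frac12\lambda^n\log(\lambda^n)$.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:count}]
For large $r$, every edge of $\phi^{-r}(T_\lambda)$ is narrower than every edge of $T_\lambda$, so these triangulations have no common edge. Since $\phi^{-1}(T_\lambda)=T_1$, Propositions~\ref{P:layering} and~\ref{P:flips} give an ideal triangulation of the mapping torus of $\phi|_{S^\circ}$ with at most $\frac12\lambda^n\log(\lambda^n)$ tetrahedra.

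If $\phi\in\Psi_P$, then $\lambda^n\leq\lambda^{9|\chi(S)|}\leq P^9$ by Lemma~\ref{L:euler}, so there are at most $\frac92P^9\log P$ tetrahedra. This proves Theorem~\ref{T:count}. There are only finitely many ways to glue this many tetrahedra, and so $\T(\Psi_P^\circ)$ is finite.
\end{proof}

\end{document}
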